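\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\bC{\mathbb C}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bV{\mathbb V}
\def\bi{\mathbf i}
\def\bs{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tIm}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Polarization functions on period spaces}
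\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every arithmetic quotient of a period domain we construct an explicit metric on the Griffiths line bundle that is semipositive in the horizontal directions and blows up, relative to the Hodge metric, along the entire boundary. One metric serves all period maps. It yields a bound on the degeneration of an integral variation of Hodge structure that depends on its height and not on its singular locus. On hermitian domains such metrics come from cusp forms, and have a pole proportional to the local monodromy. We prove that, for Hodge numbers without gaps, such a pole along a minimal degeneration is impossible on every non-hermitian period domain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $V_\bZ$ be a lattice of rank $n$ with a nondegenerate form $Q$, and let $D$ be the period domain of $Q$-polarized Hodge structures on $V_\bZ$ with given Hodge numbers. Let $\ell$ be the largest value of $|p-q|$ with $h^{p,q}\ne0$. We assume $\ell\ge1$. Let $\Gamma\le\Aut(V_\bZ,Q)$ be a subgroup of finite index, let $\Lambda=\bigotimes_p\det F^p$ be the Griffiths line bundle on $D$, and let $\omega$ be the first Chern form of its Hodge metric. We write $dd^c=\frac{\bi}{2\pi}\partial\bar\partial$.

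\begin{definition}\label{D:pol}
A \emph{polarization function} on $\Gamma\bs D$ is a continuous, $\Gamma$-invariant function $\psi:D\to[0,\infty)$ such that
\[
  dd^c(\psi\circ F)\ \le\ F^*\omega
\]
as currents, for every horizontal holomorphic map $F$ from a complex manifold to $D$.
\end{definition}

\noindent The inequality says that the metric $e^\psi\|\cdot\|^2$ on $\Lambda$ is semipositive along every period map. Constants qualify. The problem is to find a $\psi$ that grows quickly at infinity.

Growth is measured as follows. The Hodge metric at $F\in D$ makes $V_\bZ$ a euclidean lattice, of covolume independent of $F$. Let $\mu_1\ge\dots\ge\mu_n$ be the slopes of its canonical filtration (\S\ref{S:appendix}), and set
\[
  \delta(F)\ =\ \mu_1-\mu_n\,.
\]
If $\mathrm{sys}(F)$ is the least Hodge norm of a nonzero lattice vector, then $\delta\ge-\log\mathrm{sys}-O(1)$. By Mahler's criterion \cite[\S8]{Bor69}, $\delta$ is a proper function on $\Gamma\bs D$.

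\begin{theorem}\label{T:main}
Set $\varepsilon=1/(n\ell^2)$. There is a polarization function $\psi$, invariant under $\Aut(V_\bZ,Q)$, such that
\begin{equation}\label{E:growth}
  \ell^2\sinh(\varepsilon\delta)\ \le\ \psi\ \le\ \tfrac14n^2\ell^2\cosh(2\varepsilon\delta)\,.
\end{equation}
In particular, $\psi$ is an exhaustion function of $\Gamma\bs D$.
\end{theorem}

\noindent The function is explicit. Let $\bar\mu$ be the mean of the slopes. The equations
\begin{equation}\label{E:xi}
  \mu_i-\bar\mu\ =\ \frac{\ell^2}{2}\sum_{j=1}^n\arsinh(\xi_i-\xi_j)\,,\qquad \sum_i\xi_i=0\,,
\end{equation}
have a unique solution $\xi\in\bR^n$, and
\begin{equation}\label{E:psi}
  \psi\ =\ \frac{\ell^2}{2}\sum_{i<j}\sqrt{1+(\xi_i-\xi_j)^2}\,.
\end{equation}
The key technical result is the pointwise estimate of Proposition \ref{P:barrier}. Its proof needs no fan, and it uses neither the $\mathrm{SL}_2$-orbit theorem nor o-minimality.

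\begin{example}
For elliptic curves $n=2$ and $\ell=1$. At a point of the upper half-plane with imaginary part $y\ge1$ we have $\delta=\log y$ and $\psi=(y+y^{-1})/4$.
\end{example}

\subsection{Polarizations of period maps}\label{S:history}

Suppose that $D$ is hermitian. For suitable $k$ there are cusp forms $f_j$, sections of $\Lambda^k$, with no common zero in $D$ \cite{BB66}. Up to an additive constant,
\begin{equation}\label{E:cusp}
  \psi\ =\ -\tfrac1k\log\textstyle\sum_j\|f_j\|^2
\end{equation}
is a polarization function. It is the analytic counterpart of the piecewise linear functions that polarize the toroidal compactifications of \cite{AMRT75}. Since \eqref{E:cusp} is defined on $\Gamma\bs D$, the resulting estimates hold for all period maps at once. When $D$ is not hermitian, $\Lambda$ is negative along a covering family of compact subvarieties \cite{GS69}, so there are no such forms.

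In the non-hermitian case positivity at infinity has been obtained one period map at a time. Deng and Robles \cite{DR23} completed two-parameter period maps by nilpotent orbits, and asked whether the completed image is polarized by a bundle $m\Lambda-\sum a_i[S_i]$, with $S_i$ the boundary divisors. Deng and Tsimerman \cite{DT25} constructed completions in all dimensions. Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT25} proved that $\Lambda$ is semi-ample. Liu and Shen \cite{LS26} then showed that suitable Deng--Tsimerman completions are polarized as Deng and Robles proposed. The subdivisions and the integers $m,a_i$ depend on the period map. The same is true of Robles's plurisubharmonic functions at infinity \cite{Rob23}. The exhaustion function of Griffiths and Schmid \cite[\S8]{GS69} is independent of the period map, but it is not $\Gamma$-invariant.

We ask how much of this positivity already exists on $\Gamma\bs D$. Theorem \ref{T:main} shows that a transcendental form of it always does. Theorem \ref{T:linear} shows that the classical form does not.

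\subsection{Degenerations of bounded height}

Let $X$ be a connected projective manifold of dimension $d$, with a K\"ahler form $\beta$ of volume $\int_X\beta^d=1$. Let $\bV$ be a polarized variation of integral Hodge structures ($\bZ$-PVHS) on a dense Zariski open set $S\subset X$. We pull $\psi$, $\delta$ and $\omega$ back to $S$ without change of notation, and set
\[
  \hgt(\bV)\ =\ \int_S\omega\wedge\beta^{d-1}\,.
\]
If $X\bs S$ has normal crossings and the local monodromies are unipotent, this is the degree of the canonical extension of $\Lambda$ \cite[\S5]{CKS86}. On a curve it is the stable Griffiths height \cite{Kat18,Mor22}.

\begin{theorem}\label{T:uniform}
There are constants $a,b>0$, depending only on $(X,\beta)$, such that the following holds for every $S$ and every $\bV$ with $\hgt(\bV)\ne0$.
\begin{enumerate}
\item[(i)] The function $\psi$ is integrable on $X$, and $\omega-dd^c\psi$ is a closed positive current on $X$.
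\item[(ii)] If $\bar\psi$ is the mean of $\psi$, then
\[
  \int_X\exp\Big(\frac{a\,|\psi-\bar\psi|}{\hgt(\bV)}\Big)\,\beta^d\ \le\ b\,.
\]
\item[(iii)] If $\delta\le R$ on a set of volume $\eta>0$, then for all $t\ge0$
\[
  \vol\{\delta\ge t\}\ \le\ \frac{b^2}{\eta}\,
  \exp\Big(-\frac{a\,\ell^2}{\hgt(\bV)}\big(\sinh\varepsilon t-\tfrac14n^2\cosh2\varepsilon R\big)\Big)\,.
\]
\end{enumerate}
\end{theorem}

\noindent For one variation, doubly exponential decay as in (iii) reflects the norm estimates of \cite{Sch73,CKS86}. The content of the theorem is that the bound involves neither $X\bs S$ nor the monodromy. The singular locus may have any degree and any singularities.

\subsection{Relationship to the Kato--Nakayama--Usui spaces}

Let $\mathfrak g$ be the Lie algebra of $\Aut(V_\bQ,Q)$. Call $N\in\mathfrak g_\bR$ \emph{minimal} if $N^2=0$, and $N$ has rank one in odd weight and rank two in even weight. In odd weight these are the logarithms of transvections.

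\begin{definition}\label{D:linear}
Let $N$ be nilpotent, with $\exp N\in\Gamma$. A polarization function $\psi$ is \emph{linear along $N$} if there is $c>0$ such that
\[
  \liminf_{z\to0}\ \frac{\psi(\Phi(z))}{-\log|z|}\ \ge\ c\,|m|
\]
for every $m\in\bZ$ and every period map $\Phi$ on a punctured disc with monodromy $\exp(mN)$.
\end{definition}

\noindent In the spaces of \cite{KU09,KNU13} the ray of $N$ defines a boundary divisor, which $\Phi$ meets to an order proportional to $|m|$. So Definition \ref{D:linear} asks that $e^\psi\|\cdot\|^2$ have a pole of positive order along that divisor. This is what is needed to obtain the positivity of $\Lambda$ minus a small multiple of the divisor from a single metric on $\Gamma\bs D$. In the hermitian case \eqref{E:cusp} has this property, because cusp forms vanish along the toroidal boundary.

The Hodge numbers have \emph{no gaps} if the $p$ with $h^{p,q}\ne0$ form an interval. In that case $D$ is non-hermitian exactly when $\ell\ge3$, or when $\ell=2$ and the extreme Hodge number is at least two.

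\begin{theorem}\label{T:linear}
Suppose that the Hodge numbers have no gaps and that $D$ is not hermitian. Let $N$ be minimal, with $\exp N\in\Gamma$. Then no polarization function on $\Gamma\bs D$ is linear along $N$.
\end{theorem}

\noindent This applies to the conifold divisor for all Hodge numbers $(1,h,h,1)$, $h\ge1$, including those of the mirror quintic.

\begin{remark}[What is not proved]
We do not show that the integer $m$ in the question of Deng and Robles can be chosen independently of the period map. Nor do we bound the number of singular points of a $\bZ$-PVHS by its height. At a point of infinite monodromy on a curve, \eqref{E:growth} only guarantees growth like a small power of $-\log|z|$, which is too slow for these purposes. Theorem \ref{T:linear} rules out the classical method of obtaining such a bound with multiplicities. It does not rule out a global argument, or a bound without multiplicities.
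\end{remark}

\begin{remark}[Sources of the method]
The canonical filtration is due to Stuhler and Grayson \cite{Stu76,Gra84}. Concavity at infinity of hermitian arithmetic quotients goes back to \cite{AG61,Bor70}. Functions of covolumes that satisfy a mean value inequality were introduced into homogeneous dynamics by Eskin, Margulis and Mozes \cite{EMM98}; here the inequality must hold separately in each horizontal direction. Our use of a Legendre transform is in the spirit of Kiselman \cite{Kis78}, and the use of barriers is Calabi's \cite{Cal58}. The first model in \S\ref{S:models} is the usual conifold prepotential, in the coordinates of \cite{BG83}.
\end{remark}

\subsection*{Organization of the paper}
In \S\ref{S:convex} we study \eqref{E:psi} as a function of the slopes. Theorem \ref{T:main} is proved in \S\ref{S:construction}, Theorem \ref{T:uniform} in \S\ref{S:algebraic}, and Theorem \ref{T:linear} in \S\ref{S:linear}. The appendix \S\ref{S:appendix} contains what we need about euclidean lattices.

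\section{A convexity property}\label{S:convex}

Set $M=\ell^2/2$ and $\bR^n_0=\{\xi\in\bR^n\ |\ \sum\xi_i=0\}$. The even function
\[
  \phi(t)\ =\ t\arsinh t-\sqrt{1+t^2}
\]
has $\phi'=\arsinh$ and $\phi''(t)=(1+t^2)^{-1/2}$. Define
\[
  c(\xi)\ =\ M\sum_{i<j}\phi(\xi_i-\xi_j)\,,\qquad
  r_{ij}\ =\ \sqrt{1+(\xi_i-\xi_j)^2}\,.
\]
On $\bR^n_0$ the function $c$ is smooth and superlinear, and its Hessian
\begin{equation}\label{E:hessc}
  c''_\xi(\eta,\eta)\ =\ M\sum_{i<j}\frac{(\eta_i-\eta_j)^2}{r_{ij}}
\end{equation}
is positive definite. So its gradient is a diffeomorphism of $\bR^n_0$, and the Legendre transform
\[
  \Psi(\mu)\ =\ \max_{\xi\in\bR^n_0}\big(\langle\xi,\mu\rangle-c(\xi)\big)\,,\qquad\mu\in\bR^n,
\]
is smooth, convex and symmetric. The maximum is attained at $\xi=\nabla\Psi(\mu)$, which is the unique solution of \eqref{E:xi}. At that point
\[
  \langle\xi,\mu\rangle\ =\ M\sum_{i<j}(\xi_i-\xi_j)\arsinh(\xi_i-\xi_j)\,,
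\]
so $\Psi(\mu)=M\sum_{i<j}r_{ij}$ is the function \eqref{E:psi}. The Hessians of $c$ and $\Psi$ are inverse to one another on $\bR^n_0$. Equivalently,
\begin{equation}\label{E:hessPsi}
  \Psi''_\mu(u,u)\ =\ \max_{\eta\in\bR^n_0}\big(2\langle\eta,u\rangle-c''_\xi(\eta,\eta)\big)\,,\qquad u\in\bR^n.
\end{equation}

\begin{lemma}\label{L:size}
The differences $\xi_i-\xi_k$ and $\mu_i-\mu_k$ have the same sign, and vanish together. If $\mu_1\ge\dots\ge\mu_n$ and $\delta=\mu_1-\mu_n$, then $\Psi(\mu)$ satisfies the bounds \eqref{E:growth}.
\end{lemma}

\begin{proof}
By \eqref{E:xi},
\[
  \mu_i-\mu_k\ =\ M\sum_j\big(\arsinh(\xi_i-\xi_j)-\arsinh(\xi_k-\xi_j)\big)\,.
\]
This gives the first assertion. Now take $i=1$ and $k=n$, and put $s=\xi_1-\xi_n$. Each summand has the form $\arsinh s'+\arsinh(s-s')$ with $0\le s'\le s$. By concavity it lies between $\arsinh s$ and $2\arsinh(s/2)$. Since $2Mn=1/\varepsilon$, we obtain
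\[
  2\sinh(\varepsilon\delta)\ \le\ s\ \le\ \sinh(2\varepsilon\delta)\,.
\]
It remains to observe that $Ms\le\Psi(\mu)\le M\binom n2\sqrt{1+s^2}$.
\end{proof}

The next lemma is the reason for our choice of $c$. It is Thomson's principle for the electrical network with resistances $r_{ij}/M$.

\begin{lemma}\label{L:flow}
Let $(f_{ij})$ be a real skew-symmetric matrix, and set $u_i=\sum_jf_{ij}$. Then
\[
  \Psi''_\mu(u,u)\ \le\ \frac1M\sum_{i<j}\big(1+|\xi_i-\xi_j|\big)f_{ij}^2\,.
\]
\end{lemma}

\begin{proof}
We have $\langle\eta,u\rangle=\sum_{i<j}(\eta_i-\eta_j)f_{ij}$, and
\[
  2(\eta_i-\eta_j)f_{ij}-\frac{M(\eta_i-\eta_j)^2}{r_{ij}}\ \le\ \frac{r_{ij}f_{ij}^2}{M}\,.
\]
Sum over $i<j$, and use \eqref{E:hessc}, \eqref{E:hessPsi} and $r_{ij}\le1+|\xi_i-\xi_j|$.
\end{proof}

\section{Constructing the polarization function}\label{S:construction}

For $F\in D$, let $h_F=Q(C\,\cdot\,,\cdot)$ be the Hodge inner product on $V_\bR$. Here $C$ acts on $V^{p,q}$ by $\bi^{p-q}$. Define
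\[
  \psi(F)\ =\ \Psi(\mu(h_F))\,,
\]
where $\mu(h)$ is the vector of slopes of $(V_\bZ,h)$. This function is continuous and invariant under $\Aut(V_\bZ,Q)$, and it satisfies \eqref{E:growth} by Lemma \ref{L:size}. It is not smooth, because the canonical filtration jumps. We will bound its Laplacian by means of smooth functions that touch it from above.

\subsection{The Hodge metric along a horizontal disc}

Let $F(z)$ be a horizontal holomorphic map from a disc to $D$, and write $z=x_1+\bi x_2$. Recall \cite[Ch.~13]{CMP17} that the flat connection decomposes as
\[
  \nabla\ =\ \nabla^h+\theta\,dz+\theta^*d\bar z\,.
\]
Here $\nabla^h$ preserves the Hodge metric and the Hodge decomposition. The Higgs field $\theta$ maps $V^{p,q}$ to $V^{p-1,q+1}$, and satisfies $\nabla^h_{\bar z}\theta=0$. Its adjoint $\theta^*$ is also its complex conjugate. So
\[
  X_1\ =\ \theta+\theta^*\qquad\hbox{and}\qquad X_2\ =\ \bi(\theta-\theta^*)
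\]
are real symmetric operators. Write $|\cdot|$ for the Hilbert--Schmidt norm. Griffiths's curvature formula \cite[\S7]{Gri70} reads
\[
  F^*\omega\ =\ \frac{\bi}{2\pi}\tr(\theta\theta^*)\,dz\wedge d\bar z
  \ =\ \frac{|X_1|^2+|X_2|^2}{4\pi}\,dx_1\wedge dx_2\,.
\]
Since $dd^cf=\frac1{4\pi}\Delta f\,dx_1\wedge dx_2$, the inequality to be proved is
\begin{equation}\label{E:goal}
  \Delta(\psi\circ F)\ \le\ |X_1|^2+|X_2|^2\,.
\end{equation}

Let $h=h(z)$ be the Gram matrix of $h_{F(z)}$ in a fixed basis of $V_\bR$. As $\nabla^h$ is a metric connection, $\partial_kh=-2hX_k$. In the same basis $\partial_{\bar z}\theta=[\theta^*,\theta]$ and $\partial_z\theta^*=[\theta,\theta^*]$, so that
\[
  \partial_1X_1+\partial_2X_2\ =\ 2\partial_{\bar z}\theta+2\partial_z\theta^*\ =\ 0\,.
\]
Therefore
\begin{equation}\label{E:harmonic}
  \partial_kh\ =\ -2hX_k\qquad\hbox{and}\qquad\Delta h\ =\ 4h\,(X_1^2+X_2^2)\,.
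\end{equation}

Let $J$ act on $V^{p,q}$ by $\bi(p-q)/2$. This is a real skew-symmetric operator, of operator norm $\ell/2$. From $[J,\theta]=-\bi\theta$ and $[J,\theta^*]=\bi\theta^*$ we get
\begin{equation}\label{E:J}
  X_1\ =\ [J,X_2]\qquad\hbox{and}\qquad X_2\ =\ -[J,X_1]\,.
\end{equation}
From here on we use only \eqref{E:harmonic} and \eqref{E:J}.

\subsection{A barrier from above}

\begin{proposition}\label{P:barrier}
Near each point $z_0$ of the disc there is a smooth function $\tilde\psi\ge\psi\circ F$ such that, at $z_0$,
\[
  \tilde\psi\ =\ \psi\circ F\qquad\hbox{and}\qquad\Delta\tilde\psi\ \le\ |X_1|^2+|X_2|^2\,.
\]
\end{proposition}

\begin{proof}
We may take $z_0=0$. Let $0=L_0\subset L_1\subset\dots\subset L_e=V_\bZ$ be the canonical filtration for $h(0)$, with slopes $\nu_1>\dots>\nu_e$. Call an $h(0)$-orthonormal basis \emph{adapted} if its first $\rk L_a$ vectors span $L_a\otimes\bR$ for every $a$. Fix an adapted basis, and write matrices in blocks indexed by $1\le a,b\le e$.

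Set $\mu=\mu(h(0))$ and $\xi=\nabla\Psi(\mu)$. By Lemma \ref{L:size}, $\xi_i$ has a constant value $\zeta_a$ on the $a$-th block, and $\zeta_1>\dots>\zeta_e$. For a symmetric operator $X$ define
\[
  \kappa(X)\ =\ \sum_{a<b}(\zeta_a-\zeta_b)\,|X_{ab}|^2\ =\ \sum_{i<j}(\xi_i-\xi_j)\,X_{ij}^2\,,
\]
where $X_{ab}$ are the blocks and $X_{ij}$ are the entries. The first expression shows that $\kappa(X)$ is the same in every adapted basis.

\smallskip
\emph{Step 1: the barrier.} Let $h_a(z)$ be the Gram matrix of the inner product induced by $h(z)$ on $(L_a/L_{a-1})\otimes\bR$. Set
\[
  S_a\ =\ -\tfrac12\log h_a\,,\qquad A\ =\ \bigoplus_a\,(\nu_a+S_a)\,.
\]
Let $\hat\Psi$ be the function on symmetric matrices obtained by applying $\Psi$ to the eigenvalues. It is smooth, because a smooth symmetric function is a smooth function of the elementary symmetric polynomials \cite{Gla63}. Define $\tilde\psi(z)=\hat\Psi(A(z))$.

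By Lemma \ref{L:major}, $\mu(h(z))$ is a convex combination of permutations of the eigenvalue vector of $A(z)$. Since $\Psi$ is convex and symmetric, $\psi(F(z))\le\tilde\psi(z)$. Equality holds at $0$, where $A(0)=\mathrm{diag}(\mu)$.

Let $Z$ be any block diagonal symmetric operator. It is diagonal in some adapted basis, with entries $u_i$, say. As $A(0)$ is scalar on each block, $\hat\Psi(A(0)+tZ)=\Psi(\mu+tu)$. So the derivatives of $\hat\Psi$ at $A(0)$ satisfy
\begin{equation}\label{E:derivs}
  \hat\Psi'(Z)\ =\ \sum_a\zeta_a\tr Z_{aa}\,,\qquad
  \hat\Psi''(Z,Z)\ =\ \Psi''_\mu(u,u)\,.
\end{equation}
At $0$ the chain rule gives
\begin{equation}\label{E:chain}
  \Delta\tilde\psi\ =\ \hat\Psi'(\Delta A)+\sum_{k=1}^2\hat\Psi''(\partial_kA,\partial_kA)\,.
\end{equation}

\emph{Step 2: the first order term.} Write $h=1+E$. The matrix $h_a$ is a Schur complement:
\[
  h_a\ =\ 1+E_{aa}-\sum_{b<a}E_{ab}E_{ba}+O(|z|^3)\,.
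\]
Hence
\[
  S_a\ =\ -\tfrac12E_{aa}+\tfrac14E_{aa}^2+\tfrac12\sum_{b<a}E_{ab}E_{ba}+O(|z|^3)\,.
\]
By \eqref{E:harmonic}, at $0$ we have $\partial_kE=-2X_k$ and $\Delta E=4(X_1^2+X_2^2)$. It follows that $\partial_kS_a=(X_k)_{aa}$ and
\[
  \Delta S_a\ =\ 2\sum_{k=1}^2\Big(\sum_{b<a}(X_k)_{ab}(X_k)_{ba}-\sum_{b>a}(X_k)_{ab}(X_k)_{ba}\Big)\,.
\]
Substituting into \eqref{E:derivs} yields
\begin{equation}\label{E:first}
  \hat\Psi'(\Delta A)\ =\ -2\kappa(X_1)-2\kappa(X_2)\,.
\end{equation}

\emph{Step 3: the second order terms.} By Step 2, $\partial_1A$ is the block diagonal part of $X_1$. Choose an adapted basis in which that part is diagonal. By \eqref{E:J}, its entries are
\[
  u_i\ =\ [J,X_2]_{ii}\ =\ \sum_jf_{ij}\,,\qquad f_{ij}\ =\ 2J_{ij}(X_2)_{ij}\,.
\]
The matrix $(f_{ij})$ is skew-symmetric. Since $|J_{ij}|\le\ell/2$, we have $f_{ij}^2\le2M(X_2)_{ij}^2$. So \eqref{E:derivs} and Lemma \ref{L:flow} give
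\[
  \hat\Psi''(\partial_1A,\partial_1A)\ \le\ 2\sum_{i<j}(1+\xi_i-\xi_j)(X_2)_{ij}^2
  \ \le\ |X_2|^2+2\kappa(X_2)\,.
\]
The two ends of this inequality do not depend on the adapted basis. We may therefore repeat the argument in a basis that diagonalizes $\partial_2A$, and obtain
\[
  \hat\Psi''(\partial_2A,\partial_2A)\ \le\ |X_1|^2+2\kappa(X_1)\,.
\]
Insert these two bounds and \eqref{E:first} into \eqref{E:chain}. The terms involving $\kappa$ cancel, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Choose a smooth function $w$ on the disc with $\Delta w=|X_1|^2+|X_2|^2$. We claim that $u=\psi\circ F-w$ is superharmonic; this is \eqref{E:goal}.

Suppose not. Then there is a closed subdisc, and a function $g$ continuous on it and harmonic inside, such that $u-g$ vanishes on the boundary and is negative somewhere inside. For small $\epsilon>0$, the function $u-g-\epsilon|z|^2$ attains its minimum at an interior point $z_0$. Let $\tilde\psi$ be the barrier at $z_0$. Then $\tilde\psi-w-g-\epsilon|z|^2$ also has a local minimum at $z_0$. But its Laplacian there is at most $-4\epsilon$, a contradiction.

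A continuous function that is subharmonic on every holomorphic disc is plurisubharmonic. So the inequality of Definition \ref{D:pol} holds on manifolds of every dimension. \qed

\section{The case of algebraic period maps}\label{S:algebraic}

We use the following estimate of Tian \cite[Proposition 2.1]{Tia87}. There are $a_0,b_0>0$, depending only on $(X,\beta)$, such that
\begin{equation}\label{E:tian}
  \int_Xe^{a_0|u|}\,\beta^d\ \le\ b_0
\end{equation}
for every $u\in L^1(X)$ with $\beta+dd^cu\ge0$ and mean zero. (Tian normalizes by $\sup u=0$. The two normalizations differ by a bounded amount, by Green's formula.)

\begin{proof}[Proof of Theorem \ref{T:uniform}]
(i) On a log resolution of $X\bs S$, the form $\omega$ is bounded by a metric of Poincar\'e type, since period maps are distance decreasing \cite[\S3]{Sch73}. So $\omega$ has finite mass. By the Skoda--El Mir theorem \cite[Ch.~III, \S2]{Dem}, its extension by zero is a closed positive current on $X$.

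Locally on $X$ write $\omega=dd^c\varphi$, with $\varphi$ plurisubharmonic. By Theorem \ref{T:main}, $\varphi-\psi$ is plurisubharmonic on $S$. It is locally bounded above on $X$, because $\psi\ge0$. So it extends plurisubharmonically across $X\bs S$ \cite[Ch.~I, \S5]{Dem}. Thus $\psi$ is integrable, and $\omega-dd^c\psi\ge0$ on $X$.

(ii) Put $H=\hgt(\bV)$, and let $\alpha$ be the harmonic representative of the class of $\omega$. The classes of closed positive currents of mass one form a bounded set. Hence $\alpha\le C_0H\beta$, with $C_0$ depending only on $(X,\beta)$. Write $\omega=\alpha+dd^cu_0$ with $u_0$ of mean zero, and set $u_1=u_0-(\psi-\bar\psi)$. By (i), $\alpha+dd^cu_1\ge0$. So \eqref{E:tian} applies to both $u_0/(C_0H)$ and $u_1/(C_0H)$. Since $\psi-\bar\psi=u_0-u_1$, the Cauchy--Schwarz inequality gives (ii) with $a=a_0/(2C_0)$ and $b=b_0$.

(iii) By \eqref{E:growth}, $\psi\le\psi_R:=\frac14n^2\ell^2\cosh2\varepsilon R$ where $\delta\le R$, and $\psi\ge\psi_t:=\ell^2\sinh\varepsilon t$ where $\delta\ge t$. So (ii) gives
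\[
  \eta\,e^{a(\bar\psi-\psi_R)/H}\ \le\ b
  \qquad\hbox{and}\qquad
  \vol\{\delta\ge t\}\,e^{a(\psi_t-\bar\psi)/H}\ \le\ b\,.
\]
Multiply the two inequalities.
\end{proof}

\section{Proof of Theorem \ref{T:linear}}\label{S:linear}

The idea is that a minimal degeneration can be attached to an $\mathrm{SL}_2$-orbit that scales its monodromy faster than linearly. For $\tau=x+\bi y$ in the upper half-plane $\mathfrak H$, set
\[
  g_\tau\ =\ \begin{pmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{pmatrix}\ \in\ \mathrm{SL}_2(\bR)\,.
\]
Then $g_\tau\cdot\bi=\tau$, and the first basis vector $\mathbf e\in\bR^2$ satisfies $g_\tau\mathbf e=y^{1/2}\mathbf e$. Let $G=\Aut(V_\bR,Q)$.

\subsection{An obstruction}

\begin{definition}
An \emph{obstruction} for $N\in\mathfrak g_\bR$ consists of:
\begin{enumerate}
\item[(i)] A homomorphism $\rho:\mathrm{SL}_2(\bR)\to G$, and an equivariant horizontal holomorphic map $F:\mathfrak H\to D$, such that $\Ad_{\rho(g_\tau)}N=y^kN$ for some $k\ge2$.
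\item[(ii)] A multivalued horizontal holomorphic map $\Phi$ from a punctured disc to $D$, with monodromy $\exp(tN)$ for some real $t\ne0$, such that one branch of $\Phi$ takes the value $F(\bi)$ at some point $z_0$.
\end{enumerate}
\end{definition}

\noindent These data involve only the real structure.

\begin{lemma}\label{L:obstruction}
If $\exp N\in\Gamma$ and $N$ admits an obstruction, then no polarization function is linear along $N$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is linear along $N$, with constant $c$. Shrink the disc to a radius $r>|z_0|$, so that $\Phi^*\omega$ has finite mass. Let $w\ge0$ be the Green potential of $\Phi^*\omega$ on $\{|z|<r\}$. Then $dd^cw=-\Phi^*\omega$, and $w(z_0)$ is finite.

Let $\tau=x+\bi y$, with $m=ty^k$ an integer. The map $\Phi_\tau=\rho(g_\tau)\Phi$ has monodromy $\exp(mN)\in\Gamma$, and $\Phi_\tau^*\omega=\Phi^*\omega$. So $\psi\circ\Phi_\tau+w$ is a single-valued, nonnegative superharmonic function on the punctured disc. Definition \ref{D:linear} and the minimum principle give
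\[
  \psi(\Phi_\tau(z))+w(z)\ \ge\ c\,|m|\log(r/|z|)\,.
\]
Now $\Phi_\tau(z_0)=F(\tau)$. So there are $c_1>0$ and $c_2$ such that
\begin{equation}\label{E:toolarge}
  \psi(F(x+\bi y))\ \ge\ c_1y^k-c_2\qquad\hbox{for all $x\in\bR$, whenever }ty^k\in\bZ\,.
\end{equation}

On the other hand $F^*\omega$ is an invariant semipositive form, so it equals $-c_3\,dd^c\log y$ with $c_3\ge0$. Thus $u=\psi\circ F+c_3\log y$ is superharmonic on $\mathfrak H$, and nonnegative for $y\ge1$. Take $Y>2$ with $tY^k\in\bZ$. On the strip $1\le y\le Y$, the minimum principle for superharmonic functions bounded below and \eqref{E:toolarge} give
\[
  u(2\bi)\ \ge\ \frac{c_1Y^k-c_2}{Y-1}\,.
\]
As $k\ge2$, the right side is unbounded. This is a contradiction.
\end{proof}

\subsection{Two models}\label{S:models}

In both models $s>0$ is small, and $0<|z|\le0.7$.

\begin{lemma}\label{L:A}
For Hodge numbers $(1,1,1,1)$, some minimal $N$ admits an obstruction.
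\end{lemma}

\begin{proof}
Let $V_\bR=\bR^2\oplus\bR^2$, with $Q((a,b),(a',b'))=a\cdot b'-b\cdot a'$. Set
\[
  T(z)\ =\ \begin{pmatrix}-\bi&0\\0&\bi\end{pmatrix}
  +\frac{s}{2\pi\bi}\begin{pmatrix}z^2/2&-z\\-z&\log z\end{pmatrix},
  \qquad \Omega(z)\ =\ \begin{pmatrix}1\\z\end{pmatrix}.
\]
Define $\Phi(z)$ by $F^3=\bC\cdot(\Omega,T\Omega)$, $F^2=\{(a,Ta)\ |\ a\in\bC^2\}$ and $F^1=(F^3)^\perp$. Since $T'\Omega=0$, the derivative of $F^3$ lies in $F^2$. As $F^2$ is Lagrangian, the derivative of $F^2$ then lies in $F^1$. So $\Phi$ is horizontal.

For $u=(a,Ta)$ we have $\bi Q(u,\bar u)=2\,\bar a\cdot(\tIm T)a$. Uniformly in $z$,
\[
  \tIm T\ =\ \mathrm{diag}\big(-1,\ 1-\tfrac{s}{2\pi}\log|z|\big)+O(s)\,.
\]
This matrix has signature $(1,1)$, and $\bar\Omega\cdot(\tIm T)\Omega=|z|^2-1+O(s)<0$. These are the Hodge--Riemann inequalities, so $\Phi(z)\in D$. The monodromy adds $s$ to $T_{22}$. It is a transvection $\exp N$ along the vector $v=((0,0),(0,1))$.

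Consider the ratio of Hodge norms $\|v^{3,0}\|/\|v^{2,1}\|$. When $s=0$, the lines $V^{3,0}$ and $V^{2,1}$ are spanned by the vectors $(a,Ta)$ with $a=(1,z)$ and $a=(\bar z,1)$. These have equal norms, and their pairings with $v$ are $z$ and $1$. So the ratio is $|z|$. For small $s$, the intermediate value theorem gives $z_0\in(0.5,0.6)$ at which the ratio is $1/\sqrt3$.

Now let $F$ be the third symmetric power of the tautological weight one variation on $\mathfrak H$. Write $\mathbf e=f+\bar f$, with $f$ of type $(1,0)$ at $\tau=\bi$. Expanding $v'=\mathbf e^{\otimes3}$ shows that the corresponding ratio for $v'$ is also $1/\sqrt3$. Rescale $v'$ to have the norm of $v$ at $z_0$. The linear map sending each $v'^{\,p,q}$ to $v^{p,q}$ is real, and preserves Hodge types and Hodge norms. So it identifies $F(\bi)$ with $\Phi(z_0)$ as polarized real Hodge structures, and $v'$ with $v$. Under this identification $\rho(g_\tau)v=y^{3/2}v$. Hence $\Ad_{\rho(g_\tau)}N=y^3N$.
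\end{proof}

\begin{lemma}\label{L:B}
For Hodge numbers $(2,2,2)$, some minimal $N$ admits an obstruction.
\end{lemma}

\begin{proof}
Give $W=\bC^3$ the hermitian form
\[
  \langle u,u'\rangle\ =\ u_1\bar u_1'+\bi u_2\bar u_3'-\bi u_3\bar u_2'\,,
\]
of signature $(2,1)$. A positive line $\lambda$ in a plane $P$ of signature $(1,1)$ determines an orthogonal decomposition with $W^2=\lambda$, $W^1=P\cap\lambda^\perp$ and $W^0=P^\perp$. Let $V_\bR$ be the real vector space underlying $W$, so that $V_\bC=W\oplus\overline W$. Then $V^{p,2-p}=W^p\oplus\overline{W^{2-p}}$ is a Hodge structure with Hodge numbers $(2,2,2)$, polarized by $-\mathrm{Re}\langle\cdot,\cdot\rangle$. The form identifies $\overline W$ with the dual of $W$, carrying the dual flag. So if $\lambda$ and $P$ vary holomorphically, and the derivative of $\lambda$ lies in $P$, we obtain a horizontal holomorphic map.

Let $\lambda$ be spanned by $u$, and $P$ by $u$ and $u'$, where
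\[
  u\ =\ \Big(-\frac{sz}{2\pi\bi},\ 1,\ \bi+\frac{s}{2\pi\bi}\log z\Big)\,,\qquad u'\ =\ (-z,0,1)\,.
\]
The derivative of $u$ is a multiple of $u'$. We have $\langle u,u\rangle\ge2$, and the Gram determinant of $u,u'$ is $2|z|^2-1+O(s)<0$. So these data define a horizontal map $\Phi$ to $D$. Its monodromy is $\exp N$, where $N$ is a nonzero real multiple of $\bi\langle\cdot,v\rangle v$ and $v=(0,0,1)$. Since $v$ is isotropic, $N$ is minimal on $V_\bR$.

When $s=0$, the line $W^0$ is spanned by $(1,-\bi\bar z,-\bar z)$, and the components of $v$ in $W^2$ and $W^0$ satisfy
\[
  \|v^2\|^2\ =\ \frac12\,,\qquad\|v^0\|^2\ =\ \frac{|z|^2}{1-2|z|^2}\,.
\]
So for small $s$ there is $z_0\in(0.4,0.6)$ at which $\|v^0\|=\|v^2\|$. Isotropy gives $\|v^1\|^2=\|v^0\|^2+\|v^2\|^2$.

The second symmetric power of the tautological variation gives a family $F$ of flags of the same kind in $\Sym^2\bC^2$. The components of the real isotropic vector $\mathbf e^{\otimes2}$ satisfy the same two relations. As in Lemma \ref{L:A}, matching components gives a unitary identification of $F(\bi)$ with $\Phi(z_0)$ that carries a multiple of $\mathbf e^{\otimes2}$ to $v$. Then $\rho(g_\tau)v=yv$, and $\Ad_{\rho(g_\tau)}N=y^2N$.
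\end{proof}

\subsection{Conclusion of the proof}

Choose a model $(V',N')$ as follows, shifting Hodge types so that its weight is that of $V$.
\begin{enumerate}
\item[(a)] If the weight is odd, then $\ell\ge3$. Take the model of Lemma \ref{L:A}.
\item[(b)] If the weight is even and $\ell\ge4$, take the primitive part of the second exterior power of that model. Its Hodge numbers are $(1,1,1,1,1)$. The induced nilpotent has square zero and image $v\wedge v^\perp$, so it is minimal. The obstruction passes to the exterior power.
\item[(c)] If $\ell=2$, then the extreme Hodge number is at least two. The image of $N$ is a real isotropic plane, so the middle Hodge number is also at least two. Take the model of Lemma \ref{L:B}.
\end{enumerate}
As there are no gaps, the Hodge numbers of $V'$ do not exceed those of $V$. Add a constant polarized real Hodge structure $V''$ with the complementary Hodge numbers. Then $V'\oplus V''$ is isometric to $V_\bR$, and $N'\oplus0$ admits an obstruction.

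A minimal element is determined up to a scalar by its image, which is an isotropic line or plane. By Witt's theorem, $N$ is $G$-conjugate to a nonzero real multiple of $N'\oplus0$. So $N$ admits an obstruction, and Theorem \ref{T:linear} follows from Lemma \ref{L:obstruction}. \qed

\section{Appendix: canonical filtrations of lattices}\label{S:appendix}

Let $h$ be an inner product on $V_\bR$. The \emph{degree} of a sublattice $L\subset V_\bZ$ is
\[
  \deg_hL\ =\ -\log\vol_h(L_\bR/L)\,,
\]
with $\deg_h0=0$. The \emph{canonical polygon} is the least concave function $P_h$ on $[0,n]$ such that $\deg_hL\le P_h(\rk L)$ for all $L$. The \emph{slopes} are $\mu_i(h)=P_h(i)-P_h(i-1)$. If $e^{-2t}h\le h'\le e^{2t}h$, then $|P_h-P_{h'}|\le nt$. So the slopes are continuous in $h$.

\begin{theorem}[{Stuhler \cite{Stu76}, Grayson \cite[\S1]{Gra84}}]\label{T:SG}
The vertices of $P_h$ are realized by a unique chain of saturated sublattices $0=L_0\subset\dots\subset L_e=V_\bZ$. Let $\nu_1>\dots>\nu_e$ be the slopes of the corresponding edges. Every sublattice of $L_a/L_{a-1}$ of rank $r$ has degree at most $r\nu_a$ for the quotient metric.
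\end{theorem}

\noindent This chain is the \emph{canonical filtration}.

\begin{lemma}\label{L:major}
Let $L_a$ and $\nu_a$ be the canonical filtration and slopes for an inner product $h^0$, and let $h$ be any other inner product. Write the quotient metrics on $(L_a/L_{a-1})\otimes\bR$ as $h_a=h^0_a(e^{-2S_a}\cdot\,,\cdot)$, with $S_a$ symmetric for $h_a^0$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\bigoplus_a(\nu_a+S_a)$. Then $\mu(h)$ is a convex combination of permutations of $\lambda$.
\end{lemma}

\begin{proof}
Let $L\subset V_\bZ$ have rank $r$. Let $L^a$ be the image of $L\cap L_a$ in $L_a/L_{a-1}$, and let $r_a$ be its rank. The metric on $L^a$ as a quotient of $L\cap L_a$ is at least the restriction of $h_a$. Hence
\[
  \deg_hL\ \le\ \sum_a\deg_{h_a}L^a\,,
\]
with equality for $L=V_\bZ$.

Let $\sigma_a$ be the sum of the $r_a$ largest eigenvalues of $S_a$. The least eigenvalue of $\bigwedge^{r_a}e^{-S_a}$ is $e^{-\sigma_a}$. So Theorem \ref{T:SG} gives
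\[
  \deg_{h_a}L^a\ \le\ \deg_{h^0_a}L^a+\sigma_a\ \le\ r_a\nu_a+\sigma_a\,,
\]
again with equality for $L=V_\bZ$. Thus $\deg_hL\le\lambda_1+\dots+\lambda_r$. The right side is concave in $r$. It follows that
\[
  \mu_1(h)+\dots+\mu_r(h)\ \le\ \lambda_1+\dots+\lambda_r
\]
for all $r$, with equality for $r=n$. That is, $\lambda$ majorizes $\mu(h)$. By Rado's theorem \cite{Rad52}, this is equivalent to the assertion.
\end{proof}

\end{document}
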